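# A size-independent bound on anharmonic vibrational lifetimes in paracrystalline silicon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a lower bound on the three-phonon decay rates of a solid made of crystalline grains in a disordered matrix. The decaying vibration is an exact normal mode of a three-dimensional atomistic model. Its decay products are assumed to be damped in the matrix and at the interfaces, while no broadening is applied in the grain cores. In any frequency range in which the perfect crystal has nondegenerate decay channels, every mode then has a lifetime below a constant that does not depend on the size, number, or orientation of the grains, or on temperature. This includes modes whose weight on a grain tends to 100%. The grains may have any piecewise smooth shape, and irregular shapes obeying an area law cost at most a squared logarithm of their size. We check the condition on the channels for the Stillinger-Weber potential at the top of the optical band. The constant is not evaluated for that potential. In a solvable model of a 4.5 nm grain, confinement lengthens lifetimes by less than a factor of 45 over a wide range of interface impedances, whereas the experiments would require about 7000.

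## I. Introduction

Pulsed Raman measurements on hydrogenated amorphous silicon (a-Si) show high-frequency vibrations that persist for tens of nanoseconds at 2 K [1]. Samples containing nanocrystallites behave similarly, with times up to about 30 ns at the optical frequencies of the crystallites [2]. The Raman linewidth of crystalline silicon, 1.24 cm⁻¹, corresponds to only 4.3 ps [3]. Van der Voort *et al.* proposed that size quantization and localization in ordered regions block the anharmonic decay [2].

The fracton model had earlier attributed slow decay to the poor overlap of localized modes [4]. Perturbation theory [5] and molecular dynamics [6] for realistic networks instead gave picosecond lifetimes, for localized and extended modes alike.

Fabian, Feldman, Hellberg, and Nakhmanson [7] tested the proposal of Ref. [2] on a 1000-atom model of paracrystalline silicon (p-Si) with one 86-atom grain. They found no inhibition, and traced this to the fact that no mode has more than 59% of its weight on the grain. They expected that larger models would not change the conclusion. Their explanation, however, does not extend to larger grains, where optical modes can be almost entirely confined.

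Two other calculations treat confined modes. Li and Arakawa [8] found a weak size dependence in GaAs dots, but took the decay products to be bulk phonons. Prokofiev, Poddubny, and Yassievich [9] found picosecond lifetimes in a clamped 363-atom silicon nanocrystal and also reported a weak size dependence. As in Ref. [7], every final state was given a width by hand, so the quantization in question was partly smoothed away. We know of no earlier bound that covers all modes and all grain sizes.

This paper has two aims. The first is to prove that a damping matrix excludes a confinement bottleneck at every grain size and crystalline fraction. The second is to put a number on the largest effect of confinement at the experimental grain size, which we do in a simpler model. The proof combines a variational form of the golden rule with a known smoothing theorem for Radon transforms [10].

We first define the models, their harmonic vibrations, and the decay rates, introducing three hypotheses (H1)–(H3). We then treat a-Si and p-Si, and finish with the implications for experiment.

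## II. Models

Consider finitely many atoms of unit mass, with dynamical matrix $D_{ab}$ and cubic force constants $V_{abc}$. Cartesian indices are suppressed. The atoms have a minimum separation. The force constants are bounded, and vanish unless the atoms involved are within a distance $\ell$ of one another. A displacement pattern $e$ changes the dynamical matrix by

$$F[e]_{bc}=\sum_a V_{abc}\,e_a . \tag{1}$$

We regard $F[e]$ as a vector in the two-phonon (tensor product) space.

A *grain* $\Lambda$ is a set of atoms on the sites of an arbitrarily oriented perfect crystal. The set $\Lambda^+$ of crystal sites within $\ell$ of $\Lambda$ is also occupied. For $a\in\Lambda$, the constants $D_{ab}$ and $V_{abc}$ have their crystalline values $D^c$ and $V^c$. Different grains are more than $3\ell$ apart, which still allows a crystalline fraction arbitrarily close to one. The remaining atoms may be disordered in any way.

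We use four further sets.

- The *core* of $\Lambda$ consists of its atoms farther than $3\ell$ from every atom outside $\Lambda$.
- $M$ consists of all atoms that belong to no core.
- The *interface* $\partial\Lambda$ consists of the sites of $\Lambda^+$ within $\ell$ of $M$.
- The *outer* atoms are those farther than $2\ell$ from every core. They include all atoms outside the grains, and all atoms within $\ell$ of these.

The projectors on $M$ and on the interfaces are $P_M$ and $P_\partial$.

A *shape* is a finite union of compact pieces of embedded $C^1$ surfaces, such as a sphere or the boundary of a polyhedron. A grain has that shape, with roughness $d$, if $\partial\Lambda$ lies within $d$ of a rotated and translated copy of the shape, dilated by any factor $R$.

The first hypothesis says that a displacement cannot exert a force without changing the nearby force constants.

**(H1)** There is $\kappa>0$ such that, for every outer atom $a$ and every $e$,

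$$\sum_{b,c\ \text{within}\ \ell\ \text{of}\ a}|F[e]_{bc}|^2\ \ge\ \kappa\,|(De)_a|^2 .$$

This holds for the Stillinger-Weber (SW) potential [11] in a four-coordinated network with small distortions, no three- or four-membered rings, and only bonded atoms within the cutoff. To see this, write the three-body term as

$$\tfrac12\beta f(r_1)f(r_2)\left(t+\tfrac13\right)^2,\qquad t=\cos\theta,\quad f'<0 .$$

The block $D_{12}$ between the two end atoms comes from this term alone. Suppose that $F[e]_{12}=0$ for all six angles at an ideal tetrahedral site.

The component of $F[e]_{12}$ with both indices normal to the plane of the angle is $\beta f(r_1)f(r_2)\,\delta t/r_1r_2$, so $\delta t=0$. What remains is the variation of $\beta f(r_1)f(r_2)\nabla_1t\otimes\nabla_2t$. For this to vanish, both bond directions must stay fixed and $(f'/f-1/r)(\delta r_1+\delta r_2)=0$. Applied to all six angles, this gives $\delta r_i=0$.

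Thus the six blocks are an injective linear function of the four relative displacements. Injectivity survives small distortions. The force on $a$ is linear in the relative displacements around $a$ and its neighbors, and (H1) follows.

## III. Harmonic vibrations

The decaying mode $j$ is an exact real eigenvector of the disordered model:

$$De=\omega^2e,\qquad \|e\|=1 .$$

Its frequency lies in a fixed compact set $I$ of positive frequencies. We count only decay products in a bounded open interval $J\subset(0,\infty)$, which contains $\omega/2$ for all $\omega\in I$.

A golden rule needs a continuum of final states, which a finite harmonic model lacks. We supply one only outside the cores. The products propagate with

$$G(\nu)=L(\nu)^{-1},\qquad L(\nu)=\nu^2-D-\Sigma(\nu), \tag{2}$$

where $\Sigma=P_M\Sigma P_M$ is complex symmetric and $Y=-\operatorname{Im}\Sigma\ge0$.

**(H2)** For $\nu\in J$ we have $\|\Sigma(\nu)\|\le\sigma$ and $Y(\nu)\ge\gamma P_M$, with $\gamma>0$.

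For example, $\Sigma=-i\nu wP_M$ is a Lorentzian broadening of width $w$ that is switched off in the cores. Alternatively, $\Sigma$ may represent elastic scattering in an effective-medium description of the matrix. It may be nonlocal and may depend on frequency in any measurable way.

The spectral density is

$$\rho(\nu)=-\frac{2\nu}{\pi}\operatorname{Im}G=\frac{2\nu}{\pi}S(\nu),\qquad S=GYG^\dagger . \tag{3}$$

In $J$, a null vector of $L$ must vanish on $M$, and is therefore an eigenvector of $D$. So $L$ is invertible except at finitely many frequencies. We drop the nonnegative contributions of such bound states.

Our trial states are truncated Bloch waves. Let $U$ be a small ball in the Brillouin zone on which a branch $\omega_1(k)$ is nondegenerate and has nonzero velocity. Its Bloch waves are $\psi_k=\epsilon(k)e^{ik\cdot x}$, where $x$ labels unit cells. We normalize the zone to unit volume. For a real smooth cutoff $\chi$ supported in $U$, define

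$$E(\nu)u=\mathbf 1_{\Lambda^+}\int d^3k\;\delta\big(\nu-\omega_1(k)\big)\,\chi(k)\,u(k)\,\psi_k ,\qquad W(\nu)=E^\dagger P_\partial E. \tag{4}$$

Here $u$ is square integrable with respect to $\delta(\nu-\omega_1)\,d^3k$. For several grains we take the direct sum, each grain in its own crystal axes. The operator $W$ is then block diagonal in the grains.

The wave $Eu$ solves the equation of motion on the cores, so $LEu$ is supported on $M$. The rows of $L$ on $M$ involve only the interface values of $Eu$. Hence

$$LE=P_MLP_\partial E,\qquad \|LEu\|^2\le C\langle u,Wu\rangle . \tag{5}$$

Throughout, $C$ and $c$ are positive constants that depend only on the *local data*. These are the perfect crystal, $\ell$, the minimum separation, the bound on the force constants, $\kappa$, $\sigma$, $I$, and $J$.

## IV. Vibrational lifetimes

The contribution of $j\to k+l$ to the decay rate $2\Gamma(j)=1/\tau(j)$ is [12]

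$$\frac{\pi\hbar}{8\omega}\int_0^\omega d\nu\;\frac{1+n(\nu)+n(\nu')}{\nu\nu'}\,\langle F,\rho(\nu)\otimes\rho(\nu')F\rangle , \tag{6}$$

where $\nu'=\omega-\nu$, $F=F[e]$, and $n$ is the Bose function. For $\Sigma=0$ this is the first term of the formula evaluated in Ref. [7]. The process $j+k\to l$ adds a nonnegative term. Therefore, at every temperature,

$$2\Gamma(j)\ge\frac{\hbar K}{2\pi\omega},\qquad K=\int_{J_\omega}d\nu\,\langle F,S(\nu)\otimes S(\nu')F\rangle . \tag{7}$$

The set $J_\omega=J\cap(\omega-J)$ has length at least $c$.

Let $g_\nu$ be any family of two-phonon vectors such that $L(\nu)\otimes L(\nu')g_\nu$ is supported on $M\times M$. Then

$$\Big|\int_{J_\omega}d\nu\,\langle F,g_\nu\rangle\Big|^2\le\frac{K}{\gamma^2}\int_{J_\omega}d\nu\,\|L(\nu)\otimes L(\nu')g_\nu\|^2 . \tag{8}$$

Indeed, with primes denoting the frequency $\nu'$,

$$\langle F,g\rangle=\langle (P_MG^\dagger\otimes P_MG'^\dagger)F,\ (L\otimes L')g\rangle .$$

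Since $Y\otimes Y'\ge\gamma^2P_M\otimes P_M$, the first vector has squared norm at most $\gamma^{-2}\langle F,S\otimes S'F\rangle$. The Cauchy-Schwarz inequality gives Eq. (8).

The last hypothesis concerns only the perfect crystal. A *channel* is a pair of Bloch waves $(k_1,k_2)$, each on a branch that is nondegenerate there, with frequencies $\omega_1,\omega_2\in J$. Let $v_i$ and $H_i$ be the gradient and Hessian of $\omega_i$. We call the channel *regular* if

$$\det\begin{pmatrix}0&(v_1-v_2)^{T}\\ v_i&H_i\end{pmatrix}\neq0,\qquad i=1,2. \tag{9}$$

In particular, $v_1$, $v_2$, and $v_1-v_2$ are then nonzero.

At fixed $k_1+k_2$ and $\omega_1+\omega_2$, the channels form a surface with normal $v_1-v_2$. Equation (9) says that $H_i$ sends no nonzero tangent vector to a multiple of $v_i$. So the direction of either velocity is a local coordinate on this surface. Physically, the emitted phonons are not focused into a caustic.

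Write $\hat h(Q)=\sum_xh(x)e^{-iQ\cdot x}$. Translation invariance gives

$$\langle\psi_{k_1}\otimes\psi_{k_2},F^c[h]\rangle=T(k_1,k_2)\,\hat h(k_1+k_2), \tag{10}$$

where the row vector $T$ is the usual three-phonon vertex.

**(H3)** Whenever $D^c(Q)\xi=\omega^2\xi$ with $\omega\in I$ and $\xi\ne0$, there is a regular channel with $k_1+k_2=Q$, $\omega_1+\omega_2=\omega$, and $T\xi\ne0$.

Umklapp processes are included. Above the spectrum of the crystal the condition is empty.

## V. Amorphous silicon

Let $\eta^2$ be the weight of $e$ on the outer atoms. Let $F^\circ$ be the restriction of $F$ to pairs of atoms that are both farther than $\ell$ from every core.

The constant family $g_\nu=F^\circ$ is admissible in Eq. (8). Since $\|L\|\le C$, it gives $K\ge c\gamma^2\|F^\circ\|^2$. Summing (H1) over the outer atoms, and using $De=\omega^2e$, gives $\|F^\circ\|^2\ge c\eta^2$. Thus

$$K\ge c\,\gamma^2\eta^2 . \tag{11}$$

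In a-Si there are no grains and $\eta=1$. The bound then holds for localized and extended modes alike.

Equation (11) is the elementary counterpart of the explanation in Ref. [7]: a mode that reaches into the matrix decays there. It says nothing when $\eta\to0$. For a band-edge mode whose envelope vanishes at the surface of a grain of size $R$, one expects $\eta^2\sim R^{-3}$. Equation (11) alone would then allow lifetimes proportional to the grain volume.

## VI. Paracrystalline silicon

We now show that this growth does not occur. In geometric estimates we identify a site with its unit cell. For $x$ in a grain $\Lambda$, put

$$\Phi(x)=1+\sum_{r\in\partial\Lambda}\frac1{1+|r-x|^2}. \tag{12}$$

Set $\Phi=1$ outside the grains, and let $\bar\Phi=\sum_a|e_a|^2\Phi(a)$.

**Theorem.** *Assume (H1)–(H3). The following bounds hold at every temperature, for every normal mode with frequency in $I$.*

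*(a) If the grains have shapes from a fixed finite list, with fixed roughness, then*

$$2\Gamma(j)\ge c\,\hbar\gamma^2 .$$

*Here $c$ depends only on the local data, the list, and the roughness. It does not depend on the number of atoms or on the sizes, number, positions, and orientations of the grains.*

*(b) For arbitrary grains,*

$$2\Gamma(j)\ge c\,\hbar\gamma^2/\bar\Phi^{2},$$

*where $c$ depends only on the local data.*

Suppose, for instance, that every ball of radius $u$ contains $O(1+u^2)$ sites of a given interface. Summing Eq. (12) over dyadic shells gives $\Phi=O(\ln R)$ for grains of diameter $R$. Part (b) then gives $\tau=O(\ln^2R)$ with no smoothness assumption.

The idea of the proof is to insert in Eq. (8) the phonon pairs that the mode would emit in the perfect crystal. Their cost is their intensity on the interface. This falls off as the inverse square of the distance, which compensates for the area of the interface.

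### A. Intensity on the interface

A *patch* is a product $U_1\times U_2$ of small balls, with cutoffs $\chi_1,\chi_2$, whose closure consists of regular channels. Equation (4) defines operators $E_i$ and $W_i$ acting on the $i$th phonon. An amplitude $a(k_1,k_2)$ on the patch has the norm

$$\|a\|^2=\int d^3k_1\,d^3k_2\;\delta(\omega-\omega_1-\omega_2)\,|a|^2 .$$

Restricting to $\omega_1=\nu$ turns $a$ into a family $a_\nu$ with $\|a\|^2=\int d\nu\,\|a_\nu\|^2$.

Let $\mathcal C$ be an open double cone containing $v_1$ and $v_2$ on the closure of the patch. Let $\Phi_{\mathcal C}$ be Eq. (12) with the sum restricted to $r-x\in\mathcal C$.

**Lemma.** *Let $a=B(k_1,k_2)\hat h(k_1+k_2)$, where $B$ is smooth and compactly supported in the patch, and $h$ is finitely supported. Then, uniformly for $\omega\in I$,*

$$\|a\|\le C\|h\|,\qquad \langle a,(W_1+W_2)a\rangle\le C\sum_x|h(x)|^2\,\Phi_{\mathcal C}(x). \tag{13}$$

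*The constant depends on the patch, the cone, and finitely many derivatives of $B$, but not on the grain.*

*Proof.* At fixed $Q=k_1+k_2$, the argument of the delta function has gradient $v_2-v_1\ne0$ in $k_1$. The integral over $k_1$ is therefore bounded, and Parseval's identity gives the first inequality.

For the second, Eq. (4) gives

$$\langle a,W_1a\rangle=\sum_{r\in\partial\Lambda}\int d^3k_2\,\Big|\int d^3Q\;\delta(\Psi)\,\tilde B(k_2,Q)\,e^{iQ\cdot r}\hat h(Q)\Big|^2, \tag{14}$$

where $\Psi=\omega-\omega_2(k_2)-\omega_1(Q-k_2)$. The smooth amplitude $\tilde B$ includes $\chi_1$ and the polarization vector.

We use the following theorem of Hörmander, in the form given by Phong and Stein [10]. Let $\Psi$ be smooth on $\mathbb R^3\times\mathbb R^3$, and let $\tilde B$ be smooth and compactly supported. Suppose that

$$\det\begin{pmatrix}0&\nabla_{k}\Psi^{T}\\ \nabla_Q\Psi&\nabla_Q\nabla_k\Psi\end{pmatrix}\ne0$$

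on the support of $\tilde B$. Then the operator $u\mapsto\int d^3Q\,\delta(\Psi)\tilde Bu$ gains one derivative. In particular, it is bounded from the Sobolev space $H^{-1}$ to $L^2$. The bound is uniform over compact smooth families.

In our case $\nabla_Q\Psi=-v_1$, $\nabla_{k}\Psi=v_1-v_2$, and $\nabla_Q\nabla_k\Psi=H_1$. The condition is thus Eq. (9) with $i=1$. Each term of Eq. (14) is then at most

$$C\,\|e^{iQ\cdot r}\hat h\|_{H^{-1}}^2=C\sum_x\frac{|h(x)|^2}{1+|r-x|^2}.$$

For each $r$, we apply this bound only to the part of $h$ with $r-x\in\mathcal C$.

For the other part, the phase $Q\cdot(r-x)$ has no stationary point on the surface $\Psi=0$, because the normal $v_1$ stays at a positive angle from $\pm(r-x)$. Four integrations by parts bound the inner integral by $C\sum_x|h(x)|(1+|r-x|)^{-4}$. By Young's inequality, the squares of these expressions sum over $r$ to at most $C\|h\|^2$.

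The same argument with $i=2$ treats $W_2$. ∎

### B. Choice of channels

Fix an integer $m\ge1$. For a patch $\alpha$, define $A_\alpha h=\chi_1\chi_2T\hat h$.

We claim that there are $\varepsilon\in(0,\tfrac12)$ and finitely many finite families $s$ of patches, each family with a common cone $\mathcal C_s$, having two properties. First, for all $Q$ and all $\omega\in I$,

$$N_s(Q):=\sum_{\alpha\in s}\int d^3k_1\,\delta(\omega-\omega_1-\omega_2)\,\chi_1^2\chi_2^2\,T^\dagger T+\big(D^c(Q)-\omega^2\big)^2\ \ge\ c, \tag{15}$$

where $k_2=Q-k_1$. Second, for any unit vectors $n_1,\dots,n_m$, some family satisfies

$$|y\cdot n_i|\ge3\varepsilon|y|\qquad\text{for all }y\in\mathcal C_s\text{ and all }i. \tag{16}$$

To prove this, fix the $n_i$ and take a triple $(\omega,Q,\xi)$ as in (H3), with $|\xi|=1$. Near the channel supplied by (H3), each equation $v_1\cdot n_i=0$ or $v_2\cdot n_i=0$ defines at most a curve on the surface of channels. This is because the velocity directions are local coordinates. Move the channel slightly off these curves, keeping $T\xi\neq0$, and choose a small patch around it.

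The term of Eq. (15) belonging to this patch is smooth in $(Q,\omega)$, since $v_1\ne v_2$. Its expectation value in $\xi$ is positive, and remains so for nearby triples. The triples form a compact set, so finitely many patches cover them.

The first term of Eq. (15) is now positive on the kernel of the second. Their sum is therefore positive definite, uniformly so by compactness.

On these finitely many patches, the velocities lie in a cone $\{y:|y\cdot n_i|>4\varepsilon'|y|\text{ for all }i\}$ with $\varepsilon'>0$. This cone satisfies Eq. (16), with $\varepsilon'$, for all normals within $\varepsilon'$ of the $n_i$. A finite subcover of the compact set of $m$-tuples of normals proves the claim.

Since $N_s$ is smooth and bounded below, $N_s^{-1}$ is smooth, with derivatives bounded uniformly in $\omega$.

### C. The bound on the rate

Let $h$ be the restriction of $e$ to the grains. For each grain, we extend it by zero to an infinite crystal. Scalar products below include a sum over the grains.

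Split $h=\sum_sh_s$ by assigning each cell $x$ to a family that minimizes $\Phi_{\mathcal C_s}(x)$. Put

$$\Phi_*=1+\sum_x|h(x)|^2\min_s\Phi_{\mathcal C_s}(x)\ \le\ 2\bar\Phi .$$

On a grain, $e$ obeys the equation of motion of the crystal. So $(D^c-\omega^2)h$ involves only values of $e$ within $\ell$ of the cut, and these lie on outer atoms. Hence

$$\|(D^c-\omega^2)h\|\le C\eta . \tag{17}$$

For a patch $\alpha$, let $\varphi_\alpha=(E_1\otimes E_2)^\dagger F$. This is the true matrix element between the mode and two truncated Bloch waves. Because $F$ has finite range, $\varphi_\alpha$ is a sum of boundedly many amplitudes of the type in the Lemma. The part of $F$ generated by $h$ is exactly $F^c[h]$, and the rest has norm at most $C\eta$. The first inequality of Eq. (13) then gives

$$\|\varphi_\alpha\|\le C,\qquad\|\varphi_\alpha-A_\alpha h\|\le C\eta . \tag{18}$$

This controls any interference between decay in the grain and decay in the matrix.

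Define $z_s$ by $\hat z_s=N_s^{-1}\hat h_s$, and let $a_{s\alpha}=A_\alpha z_s$ for $\alpha\in s$. The Lemma, with $B=\chi_1\chi_2TN_s^{-1}$, gives

$$\|a_{s\alpha}\|\le C,\qquad\langle a_{s\alpha},(W_1+W_2)a_{s\alpha}\rangle\le C\Phi_* . \tag{19}$$

By the definition of $N_s$,

$$\langle h,h_s\rangle=\sum_{\alpha\in s}\langle A_\alpha h,a_{s\alpha}\rangle+\langle(D^c-\omega^2)h,(D^c-\omega^2)z_s\rangle .$$

We sum over $s$ and use Eqs. (17)–(19), together with $1\le\|h\|^2+\eta$. The result is

$$1\le\sum_{s}\sum_{\alpha\in s}|\langle\varphi_\alpha,a_{s\alpha}\rangle|+C\eta . \tag{20}$$

The amplitudes $a_{s\alpha}$ may contain waves that run along the interface and are costly in Eq. (8). We remove these with a spectral cutoff. For $\lambda\ge1$, let $\Pi$ project, at each $\nu$, on the subspace where $W_1\le\lambda$ and $W_2\le\lambda$. The two operators commute, so $1-\Pi\le(W_1+W_2)/\lambda$. Dropping indices, Eqs. (18) and (19) give

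$$|\langle\varphi,(1-\Pi)a\rangle|\le C\sqrt{\Phi_*/\lambda}.$$

For the remaining part, take $g_\nu=(E_1\otimes E_2)\Pi a_\nu$ in Eq. (8). By Eq. (5) this family is admissible, and $\|L\otimes L'g_\nu\|\le C\lambda\|a_\nu\|$. Therefore

$$|\langle\varphi,\Pi a\rangle|\le C\lambda\sqrt K/\gamma .$$

Finally, Eq. (11) gives $\eta\le C\sqrt K/\gamma$. Inserting these three estimates in Eq. (20), we obtain, for some $C_1\ge1$,

$$1\le C_1\Big(\lambda\sqrt K/\gamma+\sqrt{\Phi_*/\lambda}\Big).$$

The choice $\lambda=4C_1^2\Phi_*$ yields

$$K\ge\frac{\gamma^2}{64\,C_1^6\,\Phi_*^2}. \tag{21}$$

With Eq. (7) and $m=1$, this proves part (b).

### D. Piecewise smooth grains

For part (a), let $m$ be the largest number of pieces in a shape. It remains to bound $\min_s\Phi_{\mathcal C_s}(x)$ independently of $x$ and $R$.

By compactness there is $\delta>0$ such that, within any ball of radius $\delta R$, each piece of the dilated shape is $\varepsilon$-flat. This means that its chords $y$ satisfy $|y\cdot n|\le\varepsilon|y|$ for some unit vector $n$. Two sites $r,r'$ within $d$ of such a flat part obey

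$$|(r-r')\cdot n|\le\varepsilon|r-r'|+4d . \tag{22}$$

A column of unit width along $n$ therefore contains boundedly many of these sites, and a ball of radius $u$ contains at most $C(1+u)^2$. Covering the shape by finitely many balls shows that the whole interface has at most $C(1+R)^2$ sites.

This settles the case $R\le2d/\delta$. It also shows that the sites with $|r-x|\ge\delta R/2$ contribute a bounded amount to Eq. (12).

For larger $R$, each remaining site lies within $d$ of one of at most $m$ flat parts, taken in the ball of radius $\delta R$ about $x$. Choose $s$ so that Eq. (16) holds for their normals. Consider one flat part and those of its sites with $r-x\in\mathcal C_s$. Let $r'$ be the one nearest to $x$, at distance $u$. For any other such site, Eqs. (16) and (22) give

$$3\varepsilon|r-x|\le u+\varepsilon\big(|r-x|+u\big)+4d .$$

So $u\le|r-x|\le(u+2d)/\varepsilon$. These sites contribute at most

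$$C\,\frac{[1+(u+2d)/\varepsilon]^2}{1+u^2},$$

which is bounded in $u$. Hence $\Phi_*\le C$, and Eq. (21) proves part (a). ∎

### E. Optical modes of silicon

The crystallite modes observed in Ref. [2] lie just below the Raman frequency $\omega_R$. We check (H3) at the top of the band using the Klemens channel [13], in which the products are longitudinal acoustic (LA) phonons with wave vectors $k$ and $-k$.

We take two features of the silicon dispersion as known; the SW crystal shares them [14].

1. The maximum frequency $\omega_R$ is reached only at $Q=0$, by a triplet that is irreducible under the cubic group.
2. At $\omega_R/2$ the LA branch is nondegenerate and has nonzero velocity, and its surface of constant frequency is closed around the zone center.

For Klemens channels, the determinants in Eq. (9) are nonzero multiples of the Gaussian curvature of this surface. A closed surface has points of positive curvature. By analyticity, regular channels are therefore dense on it.

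To show that the vertex does not vanish identically, consider longitudinal motion along [111]. Use the bond length as the unit of length, and normalize the pair potential and the cutoff function by $U_2''(1)=1$ and $f(1)=1$. The SW parameters then give

$$U_2'''(1)=-5.778,\qquad\beta=0.0462,\qquad f'(1)=-2.934 .$$

Let $p$ and $q$ be the changes in the wide and narrow interlayer spacings. The energy per cell is

$$U=U_2(1+p)+3U_2(r)+3\beta f(r)\Big[f(1+p)\big(t-\tfrac13\big)^2+f(r)\big(\tfrac32t^2-\tfrac16\big)^2\Big],$$

where now $r^2=\tfrac89+(\tfrac13+q)^2$ and $t=(\tfrac13+q)/r$. Its cubic part is

$$U_3=-0.963\,p^3-0.321\,pq^2+0.089\,q^3 .$$

The Raman mode polarized along [111] has $\delta p=-\delta q$. It changes the harmonic energy of a longitudinal wave in proportion to

$$(\partial_p-\partial_q)U_3=-2.89\,p^2+0.64\,pq-0.59\,q^2 .$$

This form is negative definite. The vertex is thus nonzero along [111], and by continuity it is nonzero at nearby regular channels.

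The Raman polarizations annihilated by all regular Klemens channels form a proper subspace that is invariant under the cubic group. By irreducibility this subspace is zero. So three regular channels have linearly independent vertices on the triplet. Since $v_1\ne v_2$, the implicit function theorem continues them to all nearby $(Q,\omega)$. Hence (H3) holds for all $\omega\ge\omega_R-\Delta$, with some $\Delta>0$.

### F. Magnitude of the effect

The constant in the Theorem comes partly from compactness, and we have not evaluated it. An explicit bound is available in a continuum model, which needs no damped layer inside the grain.

Let the products belong to isotropic scalar branches with wave numbers $k(\nu)\le k_m$. They obey the Helmholtz equation in a sphere of radius $R$, with

$$\partial_r(r\psi)=i\zeta k\,r\psi\quad\text{at }r=R .$$

Here $\zeta>0$ is the impedance of the matrix relative to the grain. Both $\zeta\to0$ and $\zeta\to\infty$ give a discrete spectrum. Let $F$ be any vertex supported in the sphere, and let $\tau_\infty$ be the lifetime computed from the same $F$ with bulk final states. Then, at every temperature,

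$$\tau\le Z^2\tau_\infty,\qquad Z=\zeta^{-1}+\zeta\,(k_mR)^{1/3}. \tag{23}$$

To prove this, write the radial Green's function as $ik\,j_l(kr_<)[h_l(kr_>)+A_lj_l(kr_>)]$. Its imaginary part is $\operatorname{Re}(1+A_l)$ times the bulk value. Put $u(x)=xj_l(x)$. The boundary condition and the Wronskian give

$$\operatorname{Re}(1+A_l)=\Big[\zeta^{-1}u'(kR)^2+\zeta\,u(kR)^2\Big]^{-1}.$$

For $x^2\ge l(l+1)$, the function $u'^2+[1-l(l+1)/x^2]u^2$ has derivative $2l(l+1)u^2/x^3\ge0$ and tends to 1. So $|u'|\le1$ there. For smaller $x$, $u'$ is positive and increasing, so the same bound holds.

Landau's inequality $|J_\mu(x)|\le0.7858\,x^{-1/3}$, valid for all $\mu\ge0$ and $x>0$ [15], gives $u^2\le x^{1/3}$. Every partial wave therefore retains at least the fraction $1/Z$ of its bulk weight. That is, $\rho\ge\rho_{\rm bulk}/Z$ as operators on the sphere. Taking tensor products in Eq. (6), and in the corresponding term for $j+k\to l$, proves Eq. (23).

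For the mean experimental diameter of 4.5 nm [2,7] and the zone-boundary value $k_m=13\ \mathrm{nm}^{-1}$, we have $(k_mR)^{1/3}<3.1$. It follows that

$$\tau<17\,\tau_\infty\quad(\zeta=1),\qquad\quad\tau<45\,\tau_\infty\quad\big(\tfrac16\le\zeta\le2\big).$$

## VII. Conclusions

Under (H1)–(H3), embedded grains cannot produce a bottleneck that grows with their size. Lifetimes in p-Si are bounded uniformly in grain size, crystalline fraction, and temperature, and the bound applies to each mode separately. This extends the finding of Ref. [7] from one small grain to structures of any size. It also shows that the finding does not rely on the modes reaching into the matrix. It is enough that their decay products do.

For comparison with experiment we estimate $\tau_\infty$ by the bulk value of 4.3 ps, as the weak size dependence in Ref. [8] suggests. Equation (23) then limits the lifetimes in 4.5 nm grains to about 0.2 ns for $\tfrac16\le\zeta\le2$. A lifetime of 30 ns would require $\zeta<0.013$ or $\zeta>26$, that is, grains that are almost isolated acoustically.

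These conclusions have definite limits. They concern the golden rule with cubic anharmonicity. The damping (H2) is assumed rather than derived from the disorder, and the numerical factors belong to the continuum model. Nothing here excludes slow relaxation through structural rearrangements, carrier recombination, or repopulation of the modes after strong excitation [6,7]. Within these limits, size quantization in grains bonded to their matrix does not account for the nanosecond signals.
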